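# Spin representations of symmetric and alternating groups with few composition factors in characteristic 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fayers determined the spin characters of the double covers of the symmetric and alternating groups whose 2-modular reduction has one composition factor. We treat an arbitrary number $k$ of composition factors. The characters concerned form finitely many explicit families, whose parameters are bounded by a constant times $2^k$, and this rate of growth is best possible. As an ingredient, we prove the corresponding bounds for Weyl modules in characteristic 2.

## 1. Introduction

Given a finite group and a prime $p$, one can ask how far an ordinary irreducible character is from remaining irreducible modulo $p$. The simplest measure is the number of composition factors of its reduction. For $p=2$, the spin characters with a single composition factor were found by Fayers, in [F1] for the double cover $\tilde{\mathfrak S}_n$ of the symmetric group and in [F2] for the double cover $\tilde{\mathfrak A}_n$ of the alternating group. The labels consist of a main family built from 2-Carter partitions, some partitions with one long row, and a few sporadic examples.

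Fayers and Morotti [FMo] have since treated characteristic 3. In characteristic 2, Fayers and McDowell [FMc] have found the spin characters whose reduction is proportional to that of a Specht module. Morotti has computed most decomposition numbers for two-part labels [Mo1], and proved row and column removal results [Mo2]. We know of no earlier description of the spin characters with a given number $k\ge2$ of composition factors.

Our main result (Theorem 3.1) deals with every $k$, for both groups. We give three operations on labels which preserve the number of composition factors. The labels with $k$ composition factors form finitely many classes under these operations, and each class has a member of size $O(16^k)$. So for each $k$ the classification, for all $n$ at once, is reduced to a finite calculation. We do not carry out this calculation, whose outcome for $k=1$ is given by Fayers's theorems. For $k=2$ we do give the explicit list, apart from labels with bounded second part (Corollary 3.2).

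We follow [JM3, F1, F2] in using maximal induction to move into Rouquier blocks, and we rely on the formula in [F2] for the spin decomposition numbers of those blocks. Maximal induction can kill almost all the composition factors, so we supplement it with a lemma (Lemma 3.4) which recovers some of the lost ones. We also need a periodicity theorem, analogous to Harman's theorem [H] for Specht modules.

Section 2 contains the combinatorial background. In Section 3 we recall the representation theory and state the main theorem. Section 4 concerns Weyl modules, and Section 5 the separated partitions. In Section 6 we prove periodicity, and in Section 7 we complete the proof. All constants implied by $O$-notation are absolute and effective.

## 2. Background on partitions

### 2.1 Residues and ascents

We write $l(\alpha)$ for the length of a partition and $\alpha'$ for its conjugate. Sums and multiples are taken part by part, and $\alpha\sqcup\beta$ has the parts of both $\alpha$ and $\beta$. The operation $\sqcup$ is performed last. We write $\delta_r$ for the sequence with a single $1$ in position $r$, and $\sigma_s$ for the 2-core $(s,s-1,\dots,1)$. Say that $\alpha$ is *$m$-bounded* if $\alpha_2\le m$ and $l(\alpha)\le m$.

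The residue of a node $(r,c)$ is $c-r$ modulo 2. Whenever $i$ is a residue, $j$ denotes $1-i$. We obtain $\alpha{\uparrow}^i$ by adding all the addable $i$-nodes to $\alpha$, and $\alpha{\downarrow}_i$ by removing all the removable $i$-nodes.

If $\alpha$ has $n_i$ nodes of residue $i$, its 2-weight is $n_0-(n_0-n_1)^2$. The numbers $\varphi,\epsilon$ of addable and removable $i$-nodes satisfy $\varphi-\epsilon=1-i-2(n_i-n_j)$. Hence ${\uparrow}^i$ lowers the weight by $\epsilon\varphi$.

An *ascent* is a sequence $\alpha=\alpha^0,\alpha^1,\dots$ obtained by applying ${\uparrow}^0$ and ${\uparrow}^1$ alternately, beginning with either. *Descents* are defined similarly. Along an ascent the size tends to infinity and the weight never increases, so the length of the core tends to infinity.

### 2.2 Primitive and aligned partitions

The *phase* of row $r$ of $\alpha$ is $\alpha_r-r$ modulo 2. A non-empty row is *discordant* if its phase differs from that of row 1, and $\alpha$ is *primitive* if it has a discordant row.

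A non-empty partition $\alpha$ which is not primitive can be written uniquely as $\sigma_s+2\gamma$ with $s\in\{l(\alpha)-1,l(\alpha)\}$. Replacing $\alpha$ by $\gamma$ repeatedly, we reach a partition $\alpha^\flat$ which is empty or primitive.

A partition is *aligned* if it has the form
$$[s;\gamma,\eta]=(\sigma_s+2\gamma)\sqcup\eta\sqcup\eta,\qquad s\ge l(\gamma)+\eta_1 .$$
Its discordant rows have lengths $\eta_1,\eta_2,\dots$. Its addable nodes have residue $s$, and its removable nodes have residue $s+1$. Adding all the addable nodes gives $[s+1;\gamma,\eta]$, and removing all the removable nodes reverses this.

A partition with core $\sigma_s$ and weight at most $s$ is aligned, as one sees on the abacus. So every ascent reaches an aligned partition.

### 2.3 Strict partitions

For strict partitions labelling spin characters we use the *spin residue* of $(r,c)$, which is $\lfloor c/2\rfloor$ modulo 2. Now $\lambda{\uparrow}^i$ is the largest strict partition obtained by adding $i$-nodes to $\lambda$, and $\lambda{\downarrow}_i$ is the smallest obtained by removing $i$-nodes. The nodes concerned are called addable and removable.

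A *bar-core* is a partition of the form $(4l-1,\dots,7,3)$ or $(4l-3,\dots,5,1)$. The *charge* of $\lambda$ is the number of parts congruent to 1 modulo 4 minus the number congruent to 3. The bar-core of $\lambda$ is the bar-core $\tau$ with the same charge, and the weight of $\lambda$ is $(|\lambda|-|\tau|)/2$. With these definitions, the remarks in §2.1 on weights and ascents remain valid.

Place a bead at each part of $\lambda$. For $b\ge1$, the *triple* $I_b$ has *bottom* $2b-1$, *centre* $2b$ and *top* $2b+1$. We also allow $I_0=\{1\}$, which has only a top. Call $I_b$ an $i$-triple if $b\equiv i\pmod 2$.

Adding an $i$-node either fills $I_0$ (when $i=0$), or moves one $i$-triple a step along one of the chains
$$100\to010\to001,\qquad110\to101\to011.$$
Here the occupied positions are recorded from bottom to top. We call a triple *central* if it is in state $010$ or $101$.

### 2.4 Separated partitions

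A strict partition is *separated* if, for some $i$, all its odd parts are tops of $i$-triples, and every top of an $i$-triple which is smaller than some even part is itself a part. By [F2, §5.3], the separated partitions are those of the form
$$\tau+4\alpha\sqcup2\beta,\qquad \tau\text{ a bar-core},\quad\beta\text{ strict},\quad\tau_1\ge4l(\alpha)+2\beta_1-3 .$$
We always write them in this form. The weight is $2|\alpha|+|\beta|$, and the first $l(\alpha)$ parts exceed $2\beta_1+4$.

Let $\sigma(\tau)$ be the 2-core of size $|\tau|$. Every strict partition with bar-core $\tau$ and weight at most $l(\sigma(\tau))+1$ is separated [F2, §5.1]. The corresponding blocks are the *Rouquier blocks*. In particular, all sufficiently late terms of an ascent are separated.

**Lemma 2.1.** *Suppose $\lambda=\tau+4\alpha\sqcup2\beta$ is separated.*

1. *The partitions $\lambda{\uparrow}^i$ and $\lambda{\downarrow}_i$ are separated, for both $i$.*
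2. *If $\lambda$ has no removable $i$-nodes, its odd parts are bottoms of $i$-triples.*
3. *If $\lambda$ has no addable $i$-nodes, its odd parts are tops of $i$-triples. In this case $\lambda{\downarrow}_i$ has the same $\alpha$ and $\beta$ as $\lambda$. So does every term of the ascent from $\lambda$ beginning with $j$, and each step of this ascent is reversed by the corresponding $\downarrow$.*

*Proof.* Take $i$ as in the definition of separated. The $j$-triples are in states $000$, $100$, $110$. So ${\downarrow}_j$ does nothing, while ${\uparrow}^j$ adds 2 to each odd part, inserts a part 1 if $j=0$, and fixes the even parts.

The $i$-triples other than $I_0$ are in states $000$, $001$, $011$, except that the largest even part may lie in a triple $010$. In that case ${\uparrow}^i$ and ${\downarrow}_i$ make this part odd, and congruent to the other resulting odd parts. In all cases the result is separated.

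For (2) and (3), note also that no triple of $\lambda$ has both its bottom and its top occupied. ∎

The operation ${\uparrow}^i$ preserves containment, and the first $r$ rows of $\lambda{\uparrow}^i$ depend only on the first $r$ rows of $\lambda$.

**Lemma 2.2.** *Suppose $\lambda$ is separated with no addable $i$-nodes, and $\mu=\lambda-\delta_u$ is strict. In the ascents beginning with $j$, we have $\mu^N\subsetneq\lambda^N$ for all $N$, and these partitions agree above row $u$.*

*Proof.* Only strictness needs proof. If $\mu^{N+1}=\lambda^{N+1}$, then reversing the last step and using Lemma 2.1(3) gives $\mu^N\supseteq\lambda^N$. The result follows by induction. ∎

Finally, suppose $\tau+4\alpha\sqcup2\beta\subseteq\hat\tau+4\hat\alpha\sqcup2\hat\beta$, where $\tau$ and $\hat\tau$ have congruent parts modulo 4 and are sufficiently long compared with the weights. Let $d=l(\hat\tau)-l(\tau)$. Comparing column lengths, and then the top rows, gives
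$$d\ge0,\qquad\beta'_c\le\hat\beta'_c+d\ \text{ for all }c,\qquad\alpha\subseteq\hat\alpha\ \text{ if }d=0.\tag{2.1}$$

## 3. Spin representations and the main theorem

### 3.1 Spin characters

We refer to [F2, §4] for background. A strict partition $\lambda$ of $n$ labels one or two irreducible spin characters of each of $\tilde{\mathfrak S}_n$ and $\tilde{\mathfrak A}_n$. Write $\operatorname{len}_S(\lambda)$ and $\operatorname{len}_A(\lambda)$ for the number of composition factors, counted with multiplicity, of the 2-modular reduction of such a character.

Let $\operatorname{ev}(\lambda)$ be the number of even parts of $\lambda$. Let $X(\lambda)$ be the reduction of a character of $\tilde{\mathfrak S}_n$ labelled by $\lambda$, multiplied by $\sqrt2$ if $\operatorname{ev}(\lambda)$ is odd. This is the reduction of the class function $\langle\!\langle\lambda\rangle\!\rangle$ of [F2]. Its block is determined by the bar-core and weight of $\lambda$ [BO].

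Write $X(\lambda)=\sum_\mu m_\mu D^\mu$, where the $D^\mu$ are the irreducible Brauer characters of $\mathfrak S_n$. Let $n_\mu=2$ if $D^\mu$ splits on the alternating group, and $n_\mu=1$ otherwise. For $n\ge2$,
$$(\operatorname{len}_S(\lambda),\operatorname{len}_A(\lambda))=\begin{cases}\left(\sum m_\mu,\ \tfrac12\sum n_\mu m_\mu\right)&\operatorname{ev}(\lambda)\text{ even},\\[2pt] \tfrac1{\sqrt2}\left(\sum m_\mu,\ \sum n_\mu m_\mu\right)&\operatorname{ev}(\lambda)\text{ odd},\end{cases}\tag{3.1}$$
and each constituent contributes a positive integer to each of these lengths.

By Benson's theorem [B], $D^\mu$ splits if and only if $\mu_{2r-1}-\mu_{2r}\in\{1,2\}$ and $\mu_{2r-1}+\mu_{2r}\not\equiv2\pmod4$ whenever $\mu_{2r-1}>0$.

### 3.2 The main theorem

Let *similarity* be the equivalence relation on strict partitions generated by the following moves. In the first two, both partitions must be separated and in the form of §2.4.

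- **(S1)** In $\tau+4\alpha\sqcup2\beta$, change $\tau$.
- **(S2)** In $\tau+4\alpha\sqcup2\beta$ with $\beta$ a 2-core, replace $\alpha$ by $\alpha^\flat$, or replace $\alpha=[s;\gamma,\eta]$ by $[s';\gamma,\eta]$.
- **(S3)** Let $d=|\lambda|-\lambda_1$ and $h=(d+1)(d+3)$, and let $g$ be the least power of 2 greater than $h$. If $\lambda_1\ge10h$, add $2g$ to $\lambda_1$.

> **Theorem 3.1.** *Let $\operatorname{len}$ denote either $\operatorname{len}_S$ or $\operatorname{len}_A$. Suppose $k\ge1$, and let $M=2^{k+4}$.*
>
> 1. *If $\operatorname{len}(\lambda)\le k$, then one of the following occurs.*
>    - *(a) $\lambda$ is not separated, and $\lambda_2\le C2^k$, where $C$ is an absolute constant.*
>    - *(b) $\lambda=\tau+4\alpha\sqcup2\beta$ is separated, $\beta$ is not a 2-core, $\beta_1\le3k$, and $\alpha$ is $M$-bounded.*
>    - *(c) $\lambda=\tau+4\alpha\sqcup2\sigma_r$ is separated, $r\le2k$, and $\alpha^\flat$ either is $M$-bounded or equals $[s;\gamma,\eta]$ with $\gamma$ $M$-bounded and $|\eta|<k$.*
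> 2. *The function $\operatorname{len}$ is constant on similarity classes, and every partition as in (a)–(c) is similar to a partition of size $O(16^k)$. Hence the partitions with $\operatorname{len}(\lambda)=k$ form finitely many similarity classes.*
> 3. *In (c), $M$ cannot be replaced by any number less than $2^k-2$.*

In particular, $\operatorname{len}$ is bounded on a set of strict partitions if and only if, for some $k$, every member of the set satisfies (a), (b) or (c).

**Corollary 3.2.** *Suppose $\lambda$ is separated or $\lambda_2>4C$. Then $\operatorname{len}_A(\lambda)=2$ if and only if $\lambda=\tau+4\alpha\sqcup2\sigma_r$ is separated and one of the following holds:*

1. *$r\le2$, and $\alpha^\flat$ is $(2a-1,1)$, $(4a-2,2)$ or $\sigma_a\sqcup(1,1)$ for some $a\ge1$;*
2. *$r\in\{3,4\}$ and $\alpha^\flat=\varnothing$.*

*The same holds for $\operatorname{len}_S$, with $r\le1$ in (1) and $r\in\{2,3\}$ in (2).*

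We shall see that $\alpha^\flat=\varnothing$ precisely when the Weyl module labelled by $\alpha$ is irreducible. By [JM2], this means that $\alpha$ is 2-Carter.

### 3.3 Schur algebras

As in [F2], the Weyl module $\Delta^\alpha$ has character $s_{\alpha'}$. Let $\chi_\alpha$ be the character of its simple head for the Schur algebra in characteristic 2. Let $\chi^\circ_\alpha$ be the corresponding character for the $(-1)$-Schur algebra over $\mathbb C$. Write $d_{\alpha\theta}$ and $d^\circ_{\alpha\theta}$ for the decomposition numbers, and $c(\alpha)$ and $c^\circ(\alpha)$ for the numbers of distinct constituents of $\Delta^\alpha$. For a symmetric function $f$, let $f^F=f(x_1^2,x_2^2,\dots)$.

We use the following known results.

- **(W1)** Both decomposition matrices are unitriangular, with $(\alpha,\theta)$-entry zero unless $\theta\trianglerighteq\alpha$. The character $\chi^\circ_\alpha$ is a non-negative combination of the $\chi_\theta$ in which $\chi_\alpha$ occurs [F2, §4.5]. So $c^\circ(\alpha)\le c(\alpha)$.
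- **(W2)** Deleting a common first row or first column from $\alpha$ and $\theta$ does not change $d_{\alpha\theta}$ [J2]. So if $\xi$ is obtained by deleting the first $m$ columns of $\alpha$, then exactly $c(\xi)$ constituents of $\Delta^\alpha$ have labels agreeing with $\alpha$ in those columns.
- **(W3)** For $\rho$ strict, Steinberg's theorem gives $\chi_{\rho\sqcup\theta\sqcup\theta}=\chi_\rho\chi_\theta^F$ and $\chi^\circ_{\rho\sqcup\theta\sqcup\theta}=\chi^\circ_\rho s_{\theta'}^F$ [D2].
- **(W4)** For $s$ at least the weight, $d_{(\sigma_s+2\gamma)(\sigma_s+2\theta)}=d_{\gamma\theta}$ (see [F2, §5.1]). Moreover, by [JM1, LM],
$$d^\circ_{[s;\gamma,\eta][s;\hat\gamma,\hat\eta]}=\sum_\kappa a^{\hat\gamma}_{\gamma\kappa'}\,a^\eta_{\hat\eta\kappa},$$
where the $a$'s are Littlewood–Richardson coefficients.
- **(W5)** For $0\le t\le b$, the number $d_{(a,b)(a+t,b-t)}$ is 1 if the binary digits of $t$ form a subset of the non-leading binary digits of $a-b+2t+1$, and is 0 otherwise [J1, Theorem 24.15].

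### 3.4 Induction and restriction

This subsection applies in three settings: Brauer characters of symmetric groups, with the characters $X(\lambda)$ above, and each of the two kinds of Schur algebra, with $X(\lambda)=s_{\lambda'}$. A *character* means a non-negative real combination of irreducibles from one block.

In each setting there are $i$-restriction and $i$-induction operators $e_i,f_i$. Their divided powers $e_i^{(a)},f_i^{(a)}$ send characters to characters. Let $\varphi_i(Y)$ be maximal such that $f_i^{(\varphi_i(Y))}Y\neq0$, and call this character $f_i^{\max}Y$. Define $\epsilon_i$ and $e_i^{\max}$ similarly. We need the following property [CR, Proposition 5.20 and §7].

- **(P)** If $E$ is irreducible, then so is $f_i^{\max}E$, and $E$ is determined by $f_i^{\max}E$ and $\varphi_i(E)$. The same holds for $e_i$. The difference $\varphi_i(E)-\epsilon_i(E)$ depends only on the block, and is given by the formula in §2.1.

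It follows that if $Z$ is a real combination of irreducibles with $f_i^{(a)}Z=0$, then every irreducible occurring in $Z$ has $\varphi_i<a$. To see this, consider those with $\varphi_i$ maximal. The analogous statement holds for $e_i$.

The branching rules say that $f_i^{(a)}X(\lambda)$ is a sum over the partitions obtained by adding $a$ nodes of residue $i$ to $\lambda$. For Weyl modules all coefficients are 1. For spin characters the coefficient has a factor $\sqrt2$ for each triple other than $I_0$ which receives exactly one node [F2, §4.8]. The same rules hold for $e_i$.

**Lemma 3.3.** *Let $Y$ be a character, and let $w$ be a product of divided powers, each of which is maximal at the point where it is applied in computing $wY$.*

1. *The operator $w$ maps the constituents of $Y$ which it does not kill bijectively to the constituents of $wY$, preserving multiplicities.*
2. *For any character $Y'$, at least as many constituents of $Y$ are missing from $Y'$ as there are constituents of $wY$ missing from $wY'$.*

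*Proof.* For (1), apply (P) at each step. For (2), note that if $E$ occurs in $Y'$ and $wE$ is irreducible, then $wE$ occurs in $wY'$. ∎

The first $N$ steps of an ascent or descent from $\lambda$ determine such an operator for $Y=X(\lambda)$.

For the next lemma, a *site* means an $i$-triple in the spin setting, and an addable or removable $i$-node in the other two. Let $\lambda^+=\lambda{\uparrow}^i$ and $\lambda^-=\lambda{\downarrow}_i$. If these differ at a site $u$, write $\lambda^+-u$ and $\lambda^-+u$ for the results of removing or adding one node there.

**Lemma 3.4.** *Suppose $\lambda$ has a removable $i$-node at a site $x$, and an addable $i$-node at a site $y\ne x$.*

1. *Each constituent of $X(\lambda^+-y)$ missing from $X(\lambda^+-x)$ equals $f_i^{\max}E$ for some constituent $E$ of $X(\lambda)$.*
2. *Each constituent of $X(\lambda^-+x)$ missing from $X(\lambda^-+y)$ equals $e_i^{\max}E$ for some constituent $E$ of $X(\lambda)$.*

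*In both cases we may take $\varphi_i(E)=\varphi_i(X(\lambda))-1$.*

*Proof.* Let $a=\varphi_i(X(\lambda))$, and rescale $X(\lambda)$ to a character $Y(\lambda)$ with $f_i^{(a)}Y(\lambda)=X(\lambda^+)$. Suppose $\lambda$ has $a_u$ addable nodes at site $u$. The branching rule gives
$$f_i^{(a-1)}Y(\lambda)=\sum_u a_uz_u\,X(\lambda^+-u),$$
where $z_u=1/\sqrt2$ if $u$ is a triple other than $I_0$, and $z_u=1$ otherwise.

Obtain $\mu$ from $\lambda$ by moving a node from $x$ to $y$, and let $Z=Y(\lambda)-Y(\mu)$. Then
$$f_i^{(a)}Z=0,\qquad f_i^{(a-1)}Z=z_yX(\lambda^+-y)-z_xX(\lambda^+-x).$$
By (P), an irreducible with positive coefficient in the last expression is $f_i^{\max}E$, where $\varphi_i(E)=a-1$ and $E$ has positive coefficient in $Z$. Such an $E$ occurs in $X(\lambda)$, which proves (1).

Part (2) is proved in the same way using $e_i$. It gives $\epsilon_i(E)=\epsilon_i(X(\lambda))-1$, which is equivalent to the stated condition. ∎

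## 4. Weyl modules with few composition factors

### 4.1 Counting rows

The constituents found in our first lemma are closely related to the one-node homomorphisms of Carter and Payne [CP].

**Lemma 4.1.** *Suppose $\alpha$ has $a$ removable $i$-nodes below some addable $i$-node, or $a$ addable $i$-nodes above some removable $i$-node. Then $c^\circ(\alpha)\ge c^\circ(\alpha{\uparrow}^i)+a$.*

*Proof.* Suppose the addable node $y$ is above the removable node $x$. By (W1), the head of $\Delta^{\alpha^+-y}$ does not occur in $\Delta^{\alpha^+-x}$, and the head of $\Delta^{\alpha^-+x}$ does not occur in $\Delta^{\alpha^-+y}$. Varying $y$ or $x$ in Lemma 3.4, we obtain $a$ constituents of $\Delta^\alpha$ which are killed by maximal $i$-induction. ∎

**Lemma 4.2.**

1. *In characteristic 2, $\Delta^\alpha$ and $\Delta^{\alpha^\flat}$ have the same multiset of composition multiplicities. For either Schur algebra, the multiset for $[s;\gamma,\eta]$ is independent of $s$.*
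2. *We have $c^\circ([s;\gamma,\eta])>|\eta|$.*
3. *Suppose an ascent from $\alpha$ reaches $[s;\gamma,\eta]$. Then $c(\alpha)\ge c(\gamma)+c^\circ(\alpha)-1$. If $\eta\ne\varnothing$, then also $c(\alpha)\ge c(\gamma+\delta_1)$.*

*Proof.* The step from $[s;\gamma,\eta]$ to $[s+1;\gamma,\eta]$ is reversible. So is the step from $\sigma_s+2\gamma$ to $\sigma_{s+1}+2\gamma$ when $s\ge l(\gamma)-1$. By Lemma 3.3 we may therefore take $s$ large. Now (1) follows from (W1) and (W4). So does (2), since every $\hat\eta\subseteq\eta$ occurs in (W4).

For (3), let $\omega=[s;\gamma,\eta]$. By (W3) and (W4), $\chi^\circ_{[s;\hat\gamma,\hat\eta]}$ contains $\chi_{[s;\theta,\hat\eta]}$ whenever $d_{\hat\gamma\theta}>0$. Taking $\hat\gamma=\gamma+\delta_1$ gives the last statement. Moreover, every constituent in (W4) other than the head has $\hat\eta\neq\eta$. Hence $c(\omega)\ge c(\gamma)+c^\circ(\omega)-1$.

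If the operator of the ascent kills $\chi^\circ_\theta$, then it kills $\chi_\theta$. So $c(\alpha)-c(\omega)\ge c^\circ(\alpha)-c^\circ(\omega)$, and (3) follows. ∎

The *principal* ascent from $\alpha$ is the one whose first step, and hence every step, adds a node to row 1. Consider a step ${\uparrow}^i$ of this ascent. The discordant rows before the step are the rows ending in an $i$-node. Those after the step are the rows immediately below the old discordant rows whose last node was not removable. So the number of discordant rows falls by the number of removable $i$-nodes.

**Lemma 4.3.** *The partition $\alpha$ has fewer than $c^\circ(\alpha)$ discordant rows. If its first discordant row is row $r+1$, then $l(\alpha)\le3c^\circ(\alpha)+r$.*

*Proof.* By Lemma 4.1, along the principal ascent $c^\circ$ falls at least as fast as the number of discordant rows. For aligned partitions the first statement follows from Lemma 4.2(2). So it holds in general.

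Let $N_i(\alpha)$ be the number of non-empty rows of phase $i$ minus the number of phase $j$. Suppose that rows $1,\dots,r$ have phase $i$, where $r\ge0$, and that row $r+1$ is non-empty of phase $j$. We claim that $N_i(\alpha)\le c^\circ(\alpha)+r$.

A non-empty row of phase $i$ either ends in a removable $i$-node, or is followed by a row of equal length and phase $j$. So there are at least $N_i(\alpha)-r$ removable $i$-nodes below row $r+1$. If row $r+1$ has an addable node, the claim follows from Lemma 4.1.

Otherwise $r\ge1$ and $\alpha_r=\alpha_{r+1}$. Then $\alpha{\downarrow}_i$ satisfies the hypothesis with $j$ and $r-1$ in place of $i$ and $r$. At most one row becomes empty, so $N_j(\alpha{\downarrow}_i)\ge N_i(\alpha)-1$. The claim follows by induction on $r$.

Adding twice the number of discordant rows to $N_i(\alpha)$ gives the bound on $l(\alpha)$. ∎

### 4.2 Bounding the second row

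**Proposition 4.4.** *Suppose the first discordant row of $\alpha$ is row $r+1$, and $r\le c^\circ(\alpha)$. Then $\alpha_{r+1}\le2^{c(\alpha)+2}$.*

*Proof.* The difference $\alpha_r-\alpha_{r+1}$ is even. Take the principal ascent if it is divisible by 4, and the other ascent if not. After one step the difference is congruent to 1 modulo 4. From then on, each of the first $r+1$ rows gains a node at every step.

So for large $N$ we have $\alpha^N=[s;\gamma,\eta]$ with $\gamma_r-\gamma_{r+1}$ even. Since $s\le l(\alpha)+N$ and $s-r+2\gamma_{r+1}\ge\alpha_{r+1}+N-1$, we get
$$\alpha_{r+1}\le2\gamma_{r+1}+l(\alpha).$$
If $\gamma_{r+1}=0$, we stop. Otherwise the first discordant row of $\gamma$ has index at most $r+1$ and length at least $\gamma_{r+1}$, and we repeat the construction with $\gamma$.

This produces primitive partitions $\alpha=\alpha(0),\alpha(1),\dots,\alpha(J)$. Each has $c^\circ\ge2$ by Lemma 4.3, and Lemma 4.2(3) gives
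$$\sum_{t=0}^J\big(c^\circ(\alpha(t))-1\big)\le c(\alpha)-1 .$$
Hence the process stops, and $c^\circ(\alpha(t))\le c(\alpha)-J$ for each $t$. In particular $r\le c(\alpha)-J$, so Lemma 4.3 gives $l(\alpha(t))\le4(c(\alpha)-J)$. Therefore
$$\alpha_{r+1}\le\sum_{t=0}^J2^t\,l(\alpha(t))\le2^{J+3}(c(\alpha)-J)\le2^{c(\alpha)+2}.\qquad∎$$

**Corollary 4.5.** *If $\alpha_1-\alpha_2$ is even, then $\alpha_2\le2^{c(\alpha)+2}$ and $l(\alpha)\le4c(\alpha)$.*

**Theorem 4.6.** *Suppose $\alpha$ is primitive, and let $c=c(\alpha)$. Then either $\alpha$ is $2^{c+4}$-bounded, or $\alpha=[s;\gamma,\eta]$ with $\gamma$ $2^{c+2}$-bounded and $0<|\eta|<c$.*

*Proof.* Consider the principal ascent.

*Case 1: at some step ${\uparrow}^i$ there is a removable $i$-node.* The steps before the first such step are reversible. They preserve $c$ and enlarge the partition, so we may assume that $\alpha$ itself has such a node $x$.

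Let row $r+1$ be the first discordant row. Rows $1,\dots,r$ have addable $i$-nodes above $x$, so $r<c^\circ(\alpha)$ by Lemma 4.1. Hence $l(\alpha)\le4c$, and $m=\alpha_{r+1}$ is at most $2^{c+2}$. This suffices if $r=1$.

If $r\ge2$, let $\xi$ be obtained by deleting the first $m$ columns of $\alpha^+-\delta_1$. By (W2), there are $c(\xi)$ constituents of $\Delta^{\alpha^+-\delta_1}$ whose labels agree with $\alpha^+$ in those columns. Since $x$ lies in those columns, (W1) shows that none of them occurs in $\Delta^{\alpha^+-x}$. So $c(\xi)\le c$ by Lemma 3.4. Now $\xi_1-\xi_2$ is even and $\xi_2=\alpha_2+1-m$, so Corollary 4.5 gives $\alpha_2\le2^{c+3}$.

*Case 2: there is no such step.* The number of discordant rows is constant, so the ascent reaches $[s;\gamma,\eta]$ with $\eta\ne\varnothing$. By Lemma 4.2, $|\eta|<c$, and both $c(\gamma)$ and $c(\gamma+\delta_1)$ are at most $c$. Corollary 4.5 applies to one of these two partitions, giving $\gamma_2\le2^{c+2}$ and $l(\gamma)\le4c$.

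All steps of the ascent are reversible. So either $\alpha=[s';\gamma,\eta]$ for some $s'$, or $\alpha\subseteq[s_0;\gamma,\eta]$ with $s_0=l(\gamma)+\eta_1\le5c$. In the latter case $\alpha$ is $2^{c+4}$-bounded. ∎

**Corollary 4.7.** *If $c(\alpha)\le k$, then every discordant row of $\alpha$ has length at most $2^{k+4}$, and $l(\alpha)\le\alpha_2+2k$.*

*Proof.* The first statement follows from Theorem 4.6. For the second, use Lemma 4.3 and the fact that one of any two adjacent equal non-empty rows is discordant. ∎

**Proposition 4.8.** *In characteristic 2, $\Delta^\alpha$ is irreducible if and only if $\alpha^\flat=\varnothing$. It has length 2 if and only if $\alpha^\flat$ is $(2a-1,1)$, $(4a-2,2)$ or $\sigma_a\sqcup(1,1)$ for some $a\ge1$.*

*Proof.* The first statement follows from Lemmas 4.2 and 4.3. For $(a,b)$ with $a-b$ even, the condition in (W5) holds for $t=0,1$. It holds for $t=2$ exactly when $a-b\equiv2\pmod4$, and for $t=3$ exactly when $4\mid a-b$. This settles primitive partitions with two rows. The partition $\sigma_a\sqcup(1,1)$ has weight 1 and gives length 2.

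Now suppose $\alpha$ is primitive with $c(\alpha)=2$ and $l(\alpha)\ge3$. In Case 2 of Theorem 4.6 we have $\eta=(1)$, and (W4) forces $\gamma=\varnothing$. So $\alpha=\sigma_a\sqcup(1,1)$.

In Case 1, the unique discordant row is row 2 at the step in question. Any earlier step would have moved this row down, so this is the first step, and $\alpha_2>\alpha_3$. Deleting $\alpha_3-1$ columns, we may assume $\alpha=(a,b,1)$ with $a,b$ odd and $b\ge3$. Deleting one more column shows that $b=3$, and that both constituents of $\Delta^\alpha$ have labels with three rows. But $d_{(a,3,1)(a,4)}=d_{(3,1)(4)}=1$ for $a\ge5$, and $d_{(3,3,1)(7)}=1$ by the tables in [J1]. This is a contradiction. ∎

## 5. Characters labelled by separated partitions

Let $P_\beta$ be the Schur P-function. It is Schur-positive and invariant under $s_\xi\mapsto s_{\xi'}$. It contains $s_\beta$, and equals $s_\beta$ when $\beta$ is a 2-core [Mac, III.8; F2, §3.1]. The following is a restatement of results of Fayers.

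**Proposition 5.1.** *If $\lambda=\tau+4\alpha\sqcup2\beta$ is separated, then*
$$X(\lambda)=2^{l(\beta)/2}\sum_\gamma\,[P_\beta s_{\alpha'}^F:\chi_\gamma]\,D^{\sigma(\tau)+2\gamma}.$$

*Proof.* In a Rouquier block, the main theorem of [F2, §5.1] gives the multiplicity of $D^{\sigma(\tau)+2\gamma}$ as $2^{l(\beta)/2}\sum_\xi d_{\xi\gamma}\langle P_\beta G,s_\xi\rangle$. Here
$$G=\sum_\kappa\epsilon^*(\kappa)\,a^\alpha_{\kappa^{(0)}\kappa^{(1)}}s_\kappa ,$$
where $\kappa$ runs over partitions with empty 2-core, $(\kappa^{(0)},\kappa^{(1)})$ is the 2-quotient, and $\epsilon^*(\kappa)$ is the 2-sign of $\kappa'$. By Littlewood's plethysm formula, conjugating the Schur functions in $G$ gives $s_{\alpha'}^F$. This proves the result for Rouquier blocks.

In general, $\lambda$ is joined to a Rouquier block by a reversible ascent, as in Lemma 2.1, with all branching coefficients equal to 1. Every $\gamma$ occurring satisfies $l(\gamma)\le2l(\alpha)+\beta_1\le l(\sigma(\tau))+1$. So by Kleshchev's branching rule [BK], each step back takes $D^{\sigma_{s+1}+2\gamma}$ to $D^{\sigma_s+2\gamma}$. ∎

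Any partition $\gamma$ can be written uniquely as $\rho\sqcup\theta\sqcup\theta$ with $\rho$ strict. We then say that $D^{\sigma(\tau)+2\gamma}$ has *type* $(\rho,\theta)$. By Benson's criterion, it splits if and only if $\rho=\varnothing$.

**Corollary 5.2.** *Moves (S1) and (S2) preserve $\operatorname{len}_S$ and $\operatorname{len}_A$. If $\lambda=\tau+4\alpha\sqcup2\sigma_r$ is separated and $\Delta^\alpha$ has length $L$, then*
$$\operatorname{len}_S(\lambda)=2^{\lfloor r/2\rfloor}L,\qquad\operatorname{len}_A(\lambda)=2^{\max\{0,\lceil r/2\rceil-1\}}L.$$

*Proof.* The types and multiplicities in Proposition 5.1 do not depend on $\tau$. If $\beta$ is a 2-core then $P_\beta=\chi_\beta$, so by (W3) the constituents have types $(\beta,\theta)$ and multiplicities $2^{l(\beta)/2}d_{\alpha\theta}$. Now use (3.1) and Lemma 4.2(1). ∎

**Lemma 5.3.** *Suppose $\lambda=\tau+4\alpha\sqcup2\beta$ is separated. Let $R(\beta)$ be the set of strict $\rho$ such that $\chi_\rho$ occurs in $P_\beta$.*

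1. *If type $(\rho,\theta)$ occurs in $X(\lambda)$, then $|\rho|\le|\beta|$ and $|\rho|-\rho_1-\rho_2\le|\beta|-\beta_1$.*
2. *If $|\rho|=|\beta|$, then type $(\rho,\theta)$ occurs if and only if $\rho\in R(\beta)$ and $d_{\alpha\theta}>0$.*
3. *The set $R(\beta)$ contains $\beta$. It also contains $(u,v,\beta_2,\beta_3,\dots)$ whenever $u+v=\beta_1$ and $u>v>\beta_2$.*

*Proof.* By (W3), multiplying by a Frobenius twist does not change the strict components $\rho$ which occur. This gives (2) and the first inequality in (1).

Let $b=\beta_1$ and $m=|\beta|-b$; we may assume $b>0$. In this proof $e_u$ and $h_u$ denote the elementary and complete symmetric functions. The identity $(1+x)/(1-x)=(1+x)^2/(1-x^2)$ gives
$$2P_{(b)}=\sum_{u+v+2t=b}e_ue_vh_t^F .$$
By the Pieri rule, $P_\beta$ is a summand of $P_{(b)}e_1^m$. By (W1), the label of any constituent of $e_ue_ve_1^m$ has at most $m$ nodes outside its first two rows. The same is then true of its strict component. This completes (1).

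For (3), $P_\beta$ contains $s_{\beta'}$ and hence $\chi_\beta$. Now let $\bar\beta=(\beta_2,\beta_3,\dots)$ and $\rho=(u,v)\sqcup\bar\beta$. The product $2P_{(b)}P_{\bar\beta}$ contains $e_ue_vs_{\bar\beta'}$, hence $s_{\rho'}$, hence $\chi_\rho$. By the Pieri rule this product is a combination of $P_\beta$ and functions $P_\kappa$ with $\kappa_1>b$. By (1), none of the latter contains $\chi_\rho$. ∎

From now on we fix $k\ge1$ and let $M=2^{k+4}$. Call $\lambda$ *short* if $X(\lambda)$ has at most $k$ distinct constituents, each with multiplicity at most $2^k$. By (3.1), $\lambda$ is short if $\operatorname{len}_S(\lambda)\le k$ or $\operatorname{len}_A(\lambda)\le k$.

If $\lambda$ has $m$ central $i$-triples, then $f_i^{\max}X(\lambda)=2^{m/2}X(\lambda{\uparrow}^i)$, and similarly for $e_i$. So if $\lambda$ is short, then $m\le2k$, and $\lambda{\uparrow}^i$ and $\lambda{\downarrow}_i$ are short.

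**Proposition 5.4.** *Suppose $\tau+4\alpha\sqcup2\beta$ is separated and short. Then $l(\beta)\le2k$, $\beta_1\le3k$ and $c(\alpha)\le k$. If $\beta$ is not a 2-core, then $\alpha$ is $M$-bounded.*

*Proof.* The bounds on $l(\beta)$ and $c(\alpha)$ follow from Proposition 5.1 and Lemma 5.3.

Considering highest weights in $P_\beta s^F_{\alpha'}$ shows that $P_\beta$ has at most $k$ distinct Schur constituents. By Sergeev's theorem [S], a multiple of $P_\beta$ is the character of a simple module for the Lie superalgebra $\mathfrak q(N)$. The odd part of $\mathfrak q(N)$ is the adjoint $\mathfrak{gl}_N$-module, and tensoring with it changes the first part of a highest weight by at most 1. So by simplicity, the first parts of the Schur constituents of $P_\beta$ form an interval. This interval contains $\beta_1$ and $l(\beta)$, so $\beta_1\le3k$.

Now suppose $\beta$ is not a 2-core. Then $\beta'=\rho\sqcup\eta\sqcup\eta$ with $\rho$ strict and $1\le\eta_1\le2k$. By (W3), $P_\beta s_{\alpha'}^F$ contains $\chi_\rho(s_{\eta'}s_{\alpha'})^F$. So $c(\theta)\le k$ whenever $a^\theta_{\alpha\eta}>0$.

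If $\alpha_2\ge\eta_1$, we may take $\theta=(\alpha+\delta_1)\sqcup\hat\eta$, where $\hat\eta$ is $\eta$ with a node removed. Corollary 4.5 applies to one of $\alpha$ and $\theta$. Hence in any case $\alpha_2\le2^{k+2}$, and Corollary 4.7 bounds $l(\alpha)$. ∎

## 6. Lengthening the first row

In this section $T(\mu)$, $V(\mu)$ and $L(\mu)$ denote the tilting, Weyl and simple modules with highest weight $\mu$ for $\mathrm{GL}_m$ in characteristic 2, where $m\ge3$. The *depth* of a weight $\xi\le\mu$ is the height of $\mu-\xi$. Periodicity statements like the next one are known in category $\mathcal O$ [Fi]. We include a proof of the version we need.

**Lemma 6.1.** *Suppose $\mu_2-\mu_3\ge3h$. Let $g>h$ be a power of 2, and let $\theta=(g,g,0,\dots,0)$. Then $\dim T(\mu)_\xi=\dim T(\mu+\theta)_{\xi+\theta}$ for all $\xi$ of depth at most $h$.*

*Proof.* Let $S$ be the generalised Schur algebra for the dominant weights $\le\mu$, and let $e\in S$ project onto the weights of depth at most $h$. Then $eSe$ is quasi-hereditary. Its standard and costandard modules are the non-zero truncations of those of $S$, and $eT(\mu)$ is an indecomposable tilting module [D2, Appendix]. Define $\hat S$ and $\hat e$ in the same way for $\mu+\theta$.

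The module $L(\theta)$ is a Frobenius twist of the exterior square. So all its weights other than $\theta$ have depth at least $g$. Hence for any $S$-module $U$,
$$\hat e(U\otimes L(\theta))=eU\otimes L(\theta)_\theta,$$
and the truncated raising and lowering operators act through the first factor. By the PBW theorem, these operators and the weight projections generate $eSe$, and likewise $\hat e\hat S\hat e$. So $eU$ and $\hat e(U\otimes L(\theta))$ have the same endomorphism ring.

Let $\xi$ be dominant of depth at most $h$, so that $\xi_2-\xi_3\ge h$. The natural map $\hat eV(\xi+\theta)\to\hat e(V(\xi)\otimes L(\theta))$ is surjective. It is bijective by Kostant's multiplicity formula, because only elements of the Weyl group fixing $\theta$ contribute at these depths. The dual statement holds for costandard modules.

Thus $\hat e(T(\mu)\otimes L(\theta))$ is an indecomposable tilting module with highest weight $\mu+\theta$. It is therefore isomorphic to $\hat eT(\mu+\theta)$. ∎

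**Proposition 6.2.** *Take $\lambda,d,h,g$ as in (S3). If $X(\lambda)=\sum m_\mu D^\mu$, then*
$$X(\lambda+2g\delta_1)=\sum m_\mu D^{\mu+(g,g)}.$$
*Hence (S3) preserves $\operatorname{len}_S$ and $\operatorname{len}_A$.*

*Proof.* Use the characteristic map to identify Brauer characters with polynomials in the odd power sums $p_r$. By Schur's character formula [HH], $X(\lambda)$ is obtained from $2^{-l(\lambda)/2}Q_\lambda$ by the substitution $p_r\mapsto\left(\frac2r\right)p_r/\sqrt2$. The Jacobi symbol accounts for choosing lifts of odd order. It equals $\prod_{a=1}^{(r-1)/2}2\cos(2\pi a/r)$, which is the basic spin character of $\tilde{\mathfrak S}_r$ at the odd-order lift of an $r$-cycle.

Let $\zeta=e^{\pi\sqrt{-1}/4}$. Since $\sqrt2\left(\frac2r\right)=\zeta^r+\zeta^{-r}$, the substitution takes $Q_{(a)}$ to $\sum_{u+v=a}\zeta^{u-v}\Pi^{(u,v)}$. Here $\Pi^\xi$ denotes the Brauer character of the Young permutation module. Expanding the Pfaffian for $Q_\lambda$ along its first row now gives
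$$X(\lambda)=\sum_{|\kappa|\le d}x_\kappa\sum_{u+v=|\lambda|-|\kappa|}\zeta^{u-v}\,\Pi^{(u,v,\kappa)},\tag{6.1}$$
where the coefficients $x_\kappa$ do not depend on $\lambda_1$.

We claim that every constituent $D^\mu$ of $X(\lambda)$ satisfies
$$\mu_1+\mu_2\ge\lambda_1,\qquad\mu_1-\mu_2\le3d+3.\tag{6.2}$$
The first inequality follows from (6.1). For the second, recall that the restriction of $D^\mu$ contains $D^{\mu-\delta_1}$ whenever $\mu-\delta_1$ is strict [BK]. So some alternating product of $\mu_1-\mu_2-1$ operators $e_0,e_1$ does not kill $X(\lambda)$. Three consecutive nodes of a row never have alternating spin residues. So among any three consecutive nodes removed from $\lambda$, one lies below row 1. Hence $\mu_1-\mu_2-1\le3d+2$.

The same argument applies to $\lambda+2g\delta_1$. So it suffices to compare the multiplicities of $D^\mu$ and $D^{\mu+(g,g)}$ for $\mu$ satisfying (6.2). Such a $\mu$ has $\mu_2-\mu_3\ge3h$, because $\lambda_1\ge10h$.

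By Young's rule and Donkin's formula $(T(\mu):V(\xi))=d_{\xi\mu}$ [D1], we have $[\Pi^\xi:D^\mu]=\dim T(\mu)_\xi$, where we may work in $\mathrm{GL}_{d+3}$. The terms of (6.1) for the two partitions are indexed by $(u,v,\kappa)$ and $(u+g,v+g,\kappa)$. Either can contribute only if $u,v\le\mu_1$ and $(u,v,\kappa)\le\mu$. In that case $u,v\ge0$ and $\mu_1-u\le4d+3$, so the depth is at most $4d+3+d^2=h$. By Lemma 6.1, the two contributions are equal.

Finally, adding $(g,g)$ to $\mu$ does not affect Benson's criterion, and (S3) does not change $\operatorname{ev}(\lambda)$. ∎

## 7. Proof of the main theorem

It remains to bound $\lambda_2$ when $\lambda$ is short and not separated. Call such a partition *terminal* if each of $\lambda{\uparrow}^0$ and $\lambda{\uparrow}^1$ either equals $\lambda$ or is separated. The largest non-separated partition in the two ascents from $\lambda$ is terminal and contains $\lambda$. So it suffices to consider terminal partitions.

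If $\lambda{\uparrow}^i$ is separated and $\lambda$ is not, then $\lambda$ has a removable $i$-node. Otherwise $\lambda=\lambda{\uparrow}^i{\downarrow}_i$ would be separated, by Lemma 2.1.

For a short separated partition $\nu=\tau+4\alpha\sqcup2\beta$, the bound $l(\beta)\le2k$ gives
$$\alpha_r=\tfrac14\nu_r-l(\nu)+r+O(k)\qquad\text{for }r\le l(\nu).\tag{7.1}$$
So if two such partitions are related by a bounded number of operations $\uparrow$ and $\downarrow$, their parts $\alpha_r$ differ by $O(k)$.

We also note the following. If $w$ is a product of $N$ divided powers of $f_0,f_1$ with alternating residues, then $wX(\mu)$ is a non-negative combination of characters $X(\pi)$ with $\pi\subseteq\mu^N$.

### 7.1 Partitions with two long rows

**Lemma 7.1.** *Suppose $\lambda$ is short, and $\lambda^+=\lambda{\uparrow}^i=\tau+4\alpha\sqcup2\beta$ is separated with $\alpha_1-\alpha_2$ odd. If $\lambda$ has an addable $i$-node in row 1 and a removable $i$-node in row $u\ge3$, then $\alpha_2\le\alpha_u+M$.*

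*Proof.* Let $x$ be the site of the removable node, and let $\mu=\lambda^+-x$. Consider ascents beginning with $j$, take $N$ large, and write $(\lambda^+)^N=\tau^N+4\alpha\sqcup2\beta$.

In the ascent from $\lambda^+-\delta_1$, the first row gains no node at the first step and one node at the second. The other rows behave as they do for $\lambda^+$. So this ascent reaches $\tau^N+4(\alpha-\delta_1)\sqcup2\beta$. Let $w$ be its operator.

Let $\xi$ be obtained by deleting the first $\alpha_u$ columns of $\alpha-\delta_1$. By Lemma 5.3 and (W2), $wX(\lambda^+-\delta_1)$ has $c(\xi)$ constituents of type $(\beta,\theta)$ with $\theta$ agreeing with $\alpha$ in those columns. We claim that none of them occurs in $wX(\mu)$.

If one does, it occurs in some $X(\pi)$ with
$$\pi=\tau^N+4\hat\alpha\sqcup2\hat\beta\subseteq\mu^N\subsetneq(\lambda^+)^N.$$
By (2.1), $\hat\alpha\subseteq\alpha$ and $\hat\beta\subseteq\beta$. Lemma 5.3 forces $\hat\beta=\beta$ and $d_{\hat\alpha\theta}>0$. Comparing weights gives $\hat\alpha=\alpha-\delta_v$ for some $v$, and Lemma 2.2 gives $v\ge u$. But then $\theta$ has more nodes than $\hat\alpha$ in the first $\alpha_u$ columns, contradicting (W1).

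So $c(\xi)\le k$ by Lemmas 3.3 and 3.4. Since $\xi_1-\xi_2$ is even, Corollary 4.5 gives the result. ∎

One configuration has no removable node of the kind required above, and needs a different argument.

**Lemma 7.2.** *Suppose $\lambda$ is short, $l(\lambda)=R\ge2$, and every part of $\lambda$ is the centre of an $i$-triple. Write $\lambda{\uparrow}^i=\tau+4\alpha$. If $\alpha_1-\alpha_2$ is odd, then $\alpha_2\le M$.*

*Proof.* Let $\nu=\lambda+(1^R)$ and $\kappa=\nu-\delta_1$. By the branching rule, applying $e_i^{(R-1)}$ to either of
$$2^{-R/2}X(\lambda),\qquad\tbinom{2R}R^{-1}e_i^{(R)}X(\nu)$$
gives $2^{-1/2}\sum_{r=1}^RX(\lambda{\downarrow}_i+\delta_r)$. So these two characters have the same constituents with $\epsilon_i\ge R-1$.

Let $E$ be a constituent of $X(\kappa)$ with $\epsilon_i(E)\ge2R-2$. Then $e_i^{R-1}E$ has a constituent $E'$ with $\epsilon_i(E')=\epsilon_i(E)-R+1$ and $e_i^{\max}E'=e_i^{\max}E$. This constituent occurs in $e_i^{(R)}X(\nu)$, and hence in $X(\lambda)$. By (P), $E'$ determines $E$. So by Corollary 4.5 it suffices to find $c(\alpha-\delta_1)$ such constituents $E$.

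Suppose $i=1$. The block of $\kappa$ has $\epsilon_1-\varphi_1=2R-2$, so every constituent qualifies. As in Lemma 7.1, $\kappa{\uparrow}^0{\uparrow}^1$ is a bar-core plus $4(\alpha-\delta_1)$. So there are enough constituents.

Now suppose $i=0$. The block of $\kappa$ has $\epsilon_0-\varphi_0=2R-3$, so we need $\varphi_0(E)\ge1$. We have
$$\kappa{\uparrow}^1{\uparrow}^0=\tau+4\big(\alpha-\delta_1+(1^R)\big),$$
with operator $w=f_0^{(2R)}f_1^{(2R-2)}$ and $\sigma(\tau)=\sigma_{2R+1}$. By Proposition 5.1 and (W2), $wX(\kappa)$ has $c(\alpha-\delta_1)$ constituents $D^\omega$ with $\omega=\sigma_{2R+1}+2(\theta\sqcup\theta)$ and $l(\theta)=R$. For each of these, let
$$\mu=\omega-(0,1,2^{2R-2},1).$$
This is a strict partition of length $2R$.

We apply Kleshchev's rule in the form given in [F2, §4.8], using ordinary residues. We read addable nodes ($+$) and removable nodes ($-$) from the top, and cancel pairs $+-$. The 1-signature of $\mu$ is $+-+\dots+$, so $f_1^{\max}$ adds nodes in rows $3,\dots,2R$. The 0-signature of the result is $-+\dots+$, so $f_0^{\max}$ adds nodes in rows $2,\dots,2R+1$. This gives $\omega$.

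By (P), $D^\mu$ is therefore the constituent of $X(\kappa)$ which $w$ maps to $D^\omega$. The lowest addable node $(2R+1,1)$ of $\mu$ has residue 0 and is not cancelled. So $\varphi_0(D^\mu)\ge1$, as required. ∎

**Proposition 7.3.** *If $\lambda$ is terminal and $\lambda^+=\lambda{\uparrow}^i=\tau+4\alpha\sqcup2\beta$ is separated, then $\alpha$ is $O(M)$-bounded.*

*Proof.* By Corollary 4.7 it suffices to bound $\alpha_2$. Call row $r$ *long* if $\alpha_r>AM$, where $A$ is a sufficiently large absolute constant. We may assume row 2 is long.

By Corollary 4.7, no long row is discordant in $\alpha$. So $\alpha_1-\alpha_2$ is odd, and $\lambda^+_r-\lambda^+_{r+1}\ge8$ for each long row $r$. In $\lambda$, the bead of a long row is alone in its $i$-triple.

We claim that these beads all occupy the same position in their triples. Suppose not. If one of them is at the top, apply ${\uparrow}^j$, which moves exactly those at the top into the next $i$-triple up. Otherwise apply ${\downarrow}_j$, which moves exactly those at the bottom into the next $i$-triple down.

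Now take the ascent beginning with $i$, until it reaches $\hat\tau+4\hat\alpha\sqcup2\hat\beta$ with $\hat\tau$ long. After the first step each long row gains 2 at every step, while the number of rows grows by at most 1 every two steps. So by (7.1), $\hat\alpha_r\ge\alpha_r-O(k)>M$ for each long row $r$. But a long row which was moved and one which was not have different phases in $\hat\alpha$. This contradicts Corollary 4.7, and proves the claim.

*Case 1: the beads are at the bottom.* Then $\lambda$ has a removable $i$-node in a row which is not long. Lemma 7.1 gives $\alpha_2\le(A+1)M$.

*Case 2: the beads are at the top.* Then $\lambda{\uparrow}^j\ne\lambda$, so $\lambda{\uparrow}^j$ is separated. The first two beads are at the bottoms of $j$-triples. So Case 1 with $j$ in place of $i$, together with (7.1), gives $\alpha_2=O(M)$.

*Case 3: the beads are at the centre.* By Lemma 7.1 we may assume that only long rows have removable $i$-nodes. The remaining rows of $\lambda$ then form a partition $\bar\lambda$, obtained by applying ${\downarrow}_i$ to the corresponding rows of $\lambda^+$. So $\bar\lambda$ is separated.

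The partition $\hat\lambda=\lambda{\downarrow}_j$ consists of the long rows of $\lambda$ followed by $\bar\lambda{\downarrow}_j$. By Lemma 2.1, $\hat\lambda{\uparrow}^i$ is separated. If $\bar\lambda{\downarrow}_j\ne\varnothing$, it has a removable $i$-node, and we apply Lemma 7.1 to $\hat\lambda$. Otherwise we apply Lemma 7.2 to $\hat\lambda$. Either way, (7.1) gives $\alpha_2=O(M)$. ∎

### 7.2 Partitions with many rows

**Lemma 7.4.** *Suppose $\lambda$ is short, $\lambda^+=\lambda{\uparrow}^i=\tau+4\alpha\sqcup2\beta$ is separated, and $t>l(\alpha)$. If $\lambda$ has an addable $i$-node in row $t$ and a removable $i$-node in a lower row, then $\lambda_t\le20k$.*

*Proof.* Suppose $\lambda_t>20k$. Since $\beta_1\le3k$, the bead $\lambda_t$ is alone in its $i$-triple $I_b$, and $b>10k$. Let $\bar\tau$ be $\tau$ with its first part deleted. Then
$$\lambda^+-\delta_t=\bar\tau+4\big(\alpha+(1^{t-1})\big)\sqcup2(b,\beta_1,\beta_2,\dots)$$
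is separated. Take ascents beginning with $j$, and let $w$ be the operator for the first $N$ steps from $\lambda^+-\delta_t$, with $N$ large.

By Lemma 5.3, $wX(\lambda^+-\delta_t)$ has a constituent of some type $(\rho,\theta)$ for each $\rho=(u,v)\sqcup\beta$ with $u+v=b$ and $u>v>\beta_1$. There are more than $k$ such $\rho$.

Let $x$ be the site of the removable node, and let $\mu=\lambda^+-x$. By Lemmas 3.3 and 3.4, one of these constituents occurs in $wX(\mu)$. So it occurs in some $X(\pi)$ with $\pi=\bar\tau^N+4\hat\alpha\sqcup2\hat\beta\subseteq\mu^N$. Lemma 5.3(1) gives
$$|\hat\beta|\ge b+|\beta|,\qquad|\hat\beta|-\hat\beta_1\ge|\beta|.\tag{7.2}$$

Write $\mu^N=\tau^*+4\alpha^*\sqcup2\beta^*$. By Lemma 2.2, $\mu^N$ is properly contained in $(\lambda^+)^N$ and has the same first $t$ rows. By (2.1), $\tau^*$ is either $\tau^N$ or $\bar\tau^N$.

If $\tau^*=\tau^N$, then $\alpha^*=\alpha$, so $\beta^*\subsetneq\beta$. Applying (2.1) to $\pi\subseteq\mu^N$ with $d=1$ gives $|\hat\beta|-\hat\beta_1\le|\beta^*|<|\beta|$. This contradicts (7.2).

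If $\tau^*=\bar\tau^N$, then $\alpha^*\supseteq\alpha+(1^t)$. The weight of $\mu^N$ is at most that of $\mu$, which equals that of $\lambda^+-\delta_t$. Hence $|\beta^*|\le b+|\beta|-2$. Since $\hat\beta\subseteq\beta^*$ by (2.1), this also contradicts (7.2). ∎

**Lemma 7.5.** *Suppose $\lambda$ is short, $\nu=\lambda{\downarrow}_i=\tau+4\alpha\sqcup2\beta$ is separated, and $t>l(\alpha)$. Suppose $\lambda$ has an addable $i$-node in one of its first $t$ rows, and a removable $i$-node at the $i$-triple $I_b$ with $b\in\{8k+3,8k+4\}$. Then $\lambda_t=O(k^2)$.*

*Proof.* Suppose $\lambda_t$ exceeds a sufficiently large multiple of $k^2$. Let $x=I_b$, and let $y$ be the site of the addable node.

The partition $\nu+x$ is $\nu$ with the part $2b-1$ replaced by $2b$. Consider its descent beginning with $j$. At each step the odd parts fall by 2, and so does the gap left among them. At step $N=b-\beta_1$ the gap is filled by the bead $2\beta_1$, or disappears from $I_0$ if $\beta=\varnothing$. We reach the separated partition
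$$\hat\nu=\hat\tau+4\alpha\sqcup2\hat\beta,\qquad\hat\beta=(b,\beta_2,\beta_3,\dots).$$
Here $\hat\nu_r=\nu_r-2N$ for $r\le t$, and $|\hat\beta|=O(k^2)$.

Let $w$ be the operator of this descent. By Lemma 5.3, $wX(\nu+x)$ has more than $k$ constituents of types $(\rho,\theta)$ with $|\rho|=|\hat\beta|$. We show that none occurs in $wX(\nu+y)$, which contradicts Lemmas 3.3 and 3.4.

Let $X(\pi)$ be a term of $wX(\nu+y)$. A row loses at most two nodes at each step. So $\pi_r\ge\hat\nu_r$ for $r\le t$, with strict inequality for some $r$. Let $\bar\pi$ and $\bar\tau$ be obtained by deleting the first $t$ parts of $\pi$ and $\hat\tau$. Then
$$|\bar\pi|<|\bar\tau|+2|\hat\beta|.$$

The partitions $\pi$ and $\hat\tau$ have the same charge. Suppose one of $\pi_1,\dots,\pi_t$ is not congruent to $\hat\tau_1$ modulo 4. Then $\bar\pi$ has more than $l(\bar\tau)$ parts congruent to $\hat\tau_1$, so $|\bar\pi|\ge|\bar\tau|+\hat\tau_t$. This is impossible, because $\hat\tau_t>2|\hat\beta|$.

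Hence $\bar\pi$ has bar-core $\bar\tau$ and weight less than $|\hat\beta|$. Since $\bar\tau$ is long, $\bar\pi$ is separated, and therefore so is $\pi$. The even parts of $\pi$ sum to less than $2|\hat\beta|$. By Lemma 5.3(1), $X(\pi)$ contains none of our constituents. ∎

**Proposition 7.6.** *If $\lambda$ is short and not separated, then $\lambda_2=O(M)$.*

*Proof.* We may assume $\lambda$ is terminal. By Proposition 7.3 and (7.1), it suffices to prove that $l(\lambda)=O(M)$. Suppose instead that $l(\lambda)$ exceeds a sufficiently large multiple of $M$.

At least one of $\lambda{\uparrow}^0,\lambda{\uparrow}^1$ is separated. It has at most $2k$ even parts, each at most $6k$, and $\lambda$ has at most $2k$ central triples of the relevant residue. It follows that $\lambda$ has at most $4k$ even parts, and no two consecutive parts $a,a+1$ with $a>6k$.

By Proposition 7.3 we can therefore choose $t=O(M)$ such that $\lambda_t$ is odd, and $t>l(\alpha)$ whenever $\lambda{\uparrow}^0$ or $\lambda{\uparrow}^1$ is a separated partition $\tau+4\alpha\sqcup2\beta$. Since $\lambda_t>l(\lambda)-t$ and $k^2\le M$, the number $\lambda_t-4t$ is a large multiple of $k^2$.

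Row $t$ has an addable node, say of residue $i$. Write $\lambda{\uparrow}^i=\tau+4\alpha\sqcup2\beta$. By Lemma 7.4, no row from $t$ onwards has a removable $i$-node. So these rows consist of the parts of $2\beta$ and all the bottoms of $i$-triples up to $\lambda_t$. Some row above row $t$ does have a removable $i$-node. Each bead in these upper rows is alone in its $i$-triple.

*Case 1: one of the first $t-1$ beads is at the top of an $i$-triple.* Its row has an addable $j$-node, so $\lambda{\uparrow}^j$ is separated. By Lemma 2.1(3), Lemma 7.5 applies with residue $j$. This gives $\lambda_t=O(k^2)$, a contradiction.

*Case 2: there is no such bead.* Now all the odd parts of $\lambda$ are tops of $j$-triples, and at least one of the first $t-1$ parts is even. Take the descent beginning with $j$. The odd parts remain congruent to each other modulo 4 throughout.

An even part $a$ in the first $t-1$ rows survives a step of its own residue only if $a+1$ is a part. In that case the number of parts greater than $a$ falls by one. So after at most $2t$ steps the first $t$ parts are all odd. During these steps, the rows from $t$ onwards continue to consist of $2\beta$ and a bar-core with first part at least $\lambda_t-4t$.

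Let $\hat\lambda$ be the last term, during these steps, with an even part in its first $t-1$ rows, and let $i'$ be the residue of the next step. Then $\hat\lambda{\downarrow}_{i'}$ is separated, and its partition $\alpha$ has length less than $t$. The even part in question is alone in its $i'$-triple, so its row has an addable $i'$-node. Lemma 7.5 now gives $\hat\lambda_t=O(k^2)$, which contradicts $\hat\lambda_t\ge\lambda_t-4t$. ∎

### 7.3 Conclusion

*Proof of Theorem 3.1.* If $\operatorname{len}(\lambda)\le k$, then $\lambda$ is short. So (1) follows from Propositions 7.6 and 5.4, together with Lemma 4.2(1) and Theorem 4.6.

By Corollary 5.2 and Proposition 6.2, $\operatorname{len}$ is constant on similarity classes. In case (c), we can use (S2) to make $\alpha$ $O(M)$-bounded. In cases (b) and (c), we then use (S1) to make $\tau$ as short as possible. So in all three cases $\lambda$ is similar to a partition with second part $O(M)$. This partition has $d=O(M^2)$ and $h=O(M^4)$. Reversing (S3) as often as possible reduces its first part below $14h$. This proves (2).

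For (3), take $k\ge2$ and $b=2^k-2$. By (W5), the constituents of $\Delta^{(b,b)}$ correspond to $t=2^u-1$ for $0\le u<k$, and each occurs once. So by Corollary 5.2, the partition $(7,3)+4(b,b)$ has $\operatorname{len}_S=\operatorname{len}_A=k$. The partition $(b,b)$ is primitive and not aligned, and it is $m$-bounded only for $m\ge b$. ∎

*Proof of Corollary 3.2.* By Theorem 3.1 we may assume that $\lambda=\tau+4\alpha\sqcup2\beta$ is separated.

If $\beta$ is not a 2-core, then $P_\beta$ contains the distinct Schur functions $s_\beta$ and $s_{\beta'}$. The first is reducible, because $\beta'$ is primitive. So $P_\beta$ has length at least 3. By Proposition 5.1 and (3.1), both $\operatorname{len}_S(\lambda)$ and $\operatorname{len}_A(\lambda)$ are at least 3.

If $\beta$ is a 2-core, the result follows from Corollary 5.2 and Proposition 4.8. ∎

## 8. Index of notation

| Notation | Meaning | Section |
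|---|---|---|
| $\delta_r$, $\sigma_s$ | unit sequence; the 2-core of length $s$ | 2.1 |
| ${\uparrow}^i$, ${\downarrow}_i$, $\lambda^N$ | adding or removing all possible $i$-nodes; a term of an ascent | 2.1, 2.3 |
| $\alpha^\flat$, $[s;\gamma,\eta]$ | primitive or empty reduction of $\alpha$; an aligned partition | 2.2 |
| $I_b$ | a triple | 2.3 |
| $\sigma(\tau)$ | the 2-core of the same size as a bar-core $\tau$ | 2.4 |
| $X(\lambda)$, $D^\mu$ | normalised reduction of a spin character; an irreducible Brauer character | 3.1 |
| $\operatorname{len}_S$, $\operatorname{len}_A$ | numbers of composition factors | 3.1 |
| $\chi_\alpha$, $d_{\alpha\theta}$, $c(\alpha)$ | simple character, decomposition number and number of constituents for the Schur algebra | 3.3 |
| $M$ | $2^{k+4}$ | 3.2 |
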